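\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Doubly transitive Steiner $3$-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $3$-$(v,k,1)$ designs with a point $2$-transitive group of automorphisms, a class that contains all the flag-transitive ones. We prove that a non-trivial design of this kind with block size $k\ge4$ exists if and only if $k\equiv3\pmod 4$ or one of $k$, $k-1$ is a prime power. Necessity follows from a classification theorem for the groups and block sizes, which relies on the list of finite $2$-transitive groups. For sufficiency we prove the existence of new designs invariant under $AGL(1,q)$. We also find all $2$-transitive groups that act on a Steiner quadruple system.
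\end{abstract}

\maketitle

\section{Introduction}

Kantor \cite{Kan} determined the Steiner $2$-designs with a point $2$-transitive group and the Steiner $3$-designs with a point $3$-transitive group. Huber replaced $3$-transitivity by flag-transitivity, first for quadruple systems \cite{Hub01}, extending work of L\"uneburg \cite{Lue65}, and then for all block sizes \cite{Hub05}. His proofs start from the observation that a flag-transitive group is $2$-transitive on points. They then use the fact that the number of blocks on a point divides the order of its stabilizer. This leaves open what $2$-transitivity alone implies. Answers are known for inversive planes \cite{Lue64,Her} and for quadruple systems admitting $PSL(n,q)$ \cite{Hub10}. More recent work relaxes flag-transitivity in another direction, to block-transitivity \cite{GL,LLY}.

Here we assume nothing about the action on blocks. We show that most $2$-transitive groups still cannot occur, that the one-dimensional affine groups give many new designs, and that the possible block sizes can be described exactly.

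\smallskip

A \emph{$3$-$(v,k,1)$ design}, or \emph{Steiner $3$-design}, $\D$ consists of a set $X$ of $v$ points and a family of $k$-subsets, the blocks, such that any three points lie in exactly one block. It is \emph{non-trivial} if $3<k<v$, and a \emph{quadruple system} if $k=4$. If $q$ is a power of the prime power $q_0$, the images of $GF(q_0)\cup\{\infty\}$ under $PGL(2,q)$ are called \emph{sublines}. They form the \emph{spherical geometry}, a $3$-$(q+1,q_0+1,1)$ design. For $q\equiv7\pmod{12}$, the images under $PSL(2,q)$ of $\{0,1,\infty,\zeta\}$, with $\zeta$ a primitive sixth root of unity, form the \emph{extended Netto system}.

\begin{thm}\label{class}
Let $\D$ be a non-trivial $3$-$(v,k,1)$ design and let $G\le\Aut(\D)$ be $2$-transitive on points. Then one of the following holds:
\begin{enumerate}
\item $G\le A\Gamma L(1,v)$ with $v=p^d$, and either $k$ is a power of $p$, or $p=2$ and $k\equiv3\pmod4$, or $p$ is odd and $k-1$ is a power of $2$;
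\item $G$ is of affine type, $v=2^d$ and $k=4$;
\item $G$ has socle $PSL(2,q)$, $v=q+1$, and either $\D$ is a spherical geometry, or $\D$ is the extended Netto system and $G\le P\Sigma L(2,q)$;
\item $G$ has socle $Sz(2^m)$, $v=2^{2m}+1$ and $k=2^j+1$, where $j>1$ divides $m$;
\item $G$ has socle ${}^2G_2(q)$ with $q>3$, $v=q^3+1$, $k>4$, and $k$ or $k-1$ is a power of $3$;
\item $G$ has socle $M_{22}$ and $\D$ is the Witt $3$-$(22,6,1)$ design.
\end{enumerate}
\end{thm}

Every group allowed in (2) acts on the points and planes of $AG(d,2)$. The designs in (3) and (6) are classical, and we shall see that every pair $(m,j)$ in (4) occurs. We have not decided whether (5) occurs, or whether the last alternative in (1) occurs when $k$ is not a power of $p$. The next two results do not depend on these questions. The first is the case $k=4$ of Theorem \ref{class}.

\begin{cor}
A $2$-transitive group $G$ of degree $v>4$ acts on some quadruple system if and only if it is of affine type with $v$ a power of $2$, or it has socle $PSL(2,q)$ with $v=q+1$ and either $q$ is a power of $3$, or $q\equiv7\pmod{12}$ and $G\le P\Sigma L(2,q)$.
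\end{cor}

\begin{thm}\label{spec}
Let $k\ge4$. A non-trivial Steiner $3$-design with block size $k$ and a point $2$-transitive group exists if and only if
\[k\equiv3\pmod4,\qquad\text{or}\qquad k\text{ or }k-1\text{ is a prime power.}\]
If $k\equiv 3\pmod 4$ or $k$ is a prime power, then for infinitely many $q$ there is a $3$-$(q,k,1)$ design invariant under $AGL(1,q)$.
\end{thm}

Thus the impossible block sizes below $50$ are $21,22,34,36,40,45,46$. As far as we know, $k-1$ is a prime power in all earlier examples. Keevash's existence theorem \cite{Kee} gives Steiner $3$-designs of every block size but prescribes no group, and the invariant packing theorems of Chee \cite{Chee} are approximate. Our existence proof borrows the absorbing method \cite{RRS}, Keevash's clique exchanges \cite{Kee}, the octahedra of Graver and Jurkat \cite{GJ}, and the regularity boosting of Glock, K\"uhn, Lo and Osthus \cite{GKLO}. We apply these to orbits of triples. The main additional ingredient is Lemma \ref{lattice}, which uses inversion in the field.

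\section{Preliminaries}

A \emph{triple} is a set of three points. A permutation \emph{rotates} a triple if it induces a $3$-cycle on it. We write $G_B$ for the setwise stabilizer of $B$ and $G_{x,y}$ for the pointwise stabilizer of $x$ and $y$. Throughout Sections 2 and 3, $\D$ is a non-trivial $3$-$(v,k,1)$ design with $b$ blocks.

\begin{lem}\label{basic}
\emph{(a)} An automorphism that maps three points of a block $B$ into $B$ fixes $B$. In particular, the block through a triple is invariant under the stabilizer of the triple.

\emph{(b)} The numbers
\[\frac{v-2}{k-2},\qquad\frac{(v-1)(v-2)}{(k-1)(k-2)},\qquad b=\frac{v(v-1)(v-2)}{k(k-1)(k-2)}\]
are integers, and $(k-1)(k-2)\le v-2$. In particular $k-3<\sqrt v-1$.
\end{lem}

\begin{proof}
Part (a) is clear. The three numbers count the blocks through two points, through one point, and in all. The inequality is Fisher's inequality for a derived design.
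\end{proof}

We use part (a) constantly, often without reference.

\begin{lem}\label{copy}
Let $Q\le\Aut(\D)$ be a $p$-group acting regularly on $Y$, where $Y=X$ or $Y=X\setminus\{\infty\}$. Let $z\ne1$ be a central element of $Q$ fixing a block $B$. Suppose that $z$ has order at least $3$, or that $B\not\subseteq Y$, or that $Q$ has exponent $2$. Then $Q_B$ is regular on $B\cap Y$, so $|B\cap Y|$ is a power of $p$.
\end{lem}

\begin{proof}
Let $x,y\in B\cap Y$ and let $g\in Q$ map $x$ to $y$. Then $g$ maps the $\langle z\rangle$-orbit of $x$ to that of $y$. Under either of the first two hypotheses, $g$ therefore maps three points of $B$ into $B$. Under the third, either $g\in\langle z\rangle$, or $g$ maps the three points $x,y,x^z$ to $y,x,y^z$.
\end{proof}

\begin{lem}\label{rot}
Let $H$ act on a set $B$ with $|B|\ge4$. If every triple of $B$ is rotated by an element of $H$, then $H$ is $2$-transitive on $B$.
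\end{lem}

\begin{proof}
Write $\sim$ for conjugacy under $H$. We have $(x,y)\sim(y,z)$ for all distinct $x,y,z$. With a fourth point $w$ we get $(x,y)\sim(y,z)\sim(z,w)\sim(w,y)\sim(y,x)$. These relations connect all ordered pairs.
\end{proof}

\begin{lem}\label{subline}
Let $Y$ be a set of at least four points of the projective line over $GF(q)$. If its stabilizer in $PGL(2,q)$ is $3$-transitive on $Y$, then $Y$ is a subline.
\end{lem}

\begin{proof}
We may assume $0,1,\infty\in Y$. By sharp $3$-transitivity, $Y$ is invariant under $x\mapsto1-x$ and under $x\mapsto ax$ for $a\in Y\setminus\{0,\infty\}$. So $Y\setminus\{0,\infty\}$ is a multiplicative group, and $a-a'=a(1-a'/a)\in Y$ for any two of its elements. Taking $a\ne1$ gives $-1=(1-a)/(a-1)\in Y$. Hence $Y\setminus\{\infty\}$ is a field.
\end{proof}

The classification of finite simple groups yields the following list of $2$-transitive groups $G$ of degree $v$ (see \cite{Kan,Hub01}).

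\smallskip
\textbf{(A) Affine type.} Here $X$ is a vector space of order $v=p^d$, and $G$ is generated by the translations and a linear group $G_0$. One of the following holds:
\begin{enumerate}
\item $G\le A\Gamma L(1,v)$;
\item $G_0\unrhd SL(n,q)$, $v=q^n$, $n\ge2$;
\item $G_0\unrhd Sp(n,q)$, $v=q^n$, $n\ge4$ even;
\item $G_0\unrhd G_2(q)'$, $v=q^6$, $q$ even;
\item $v\in\{2^4,3^4,3^6,5^2,7^2,11^2,19^2,23^2,29^2,59^2\}$.
\end{enumerate}

\textbf{(B) Semisimple type.} Here $G$ has a non-abelian simple socle $N$, and one of the following holds:
\begin{enumerate}
\item $N=A_v$;
\item $N=PSL(n,q)$, $v=(q^n-1)/(q-1)$;
\item $N=PSU(3,q)$, $v=q^3+1$, $q\ge3$;
\item $N=Sz(q)$, $v=q^2+1$, $q=2^m$, $m\ge3$ odd;
\item $G\unrhd{}^2G_2(q)$, $v=q^3+1$, $q=3^m$, $m\ge1$ odd;
\item $N=Sp(2d,2)$, $v=2^{2d-1}\pm2^{d-1}$, $d\ge3$;
\item $(N,v)$ is $(M_{22},22)$ or $(HS,176)$, or $v\in\{11,12,15,23,24,276\}$.
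\end{enumerate}

We use the flag-transitive classification \cite{Hub05} only in the following form: if $G$ is flag-transitive on $\D$ and has socle $PSL(2,q)$ with $v=q+1$, or socle $M_{22}$ with $v=22$, then conclusion (3) or (6) of Theorem \ref{class} holds, respectively. Orbits of $2$-transitive groups on triples are tabulated in \cite{Zha}; we state those we need as they arise.

\section{Proof of Theorem \ref{class}}

\subsection{Affine case}

\begin{lem}\label{even}
If $G$ is of affine type with $p=2$, then $k\equiv3\pmod4$ or $k$ is a power of $2$.
\end{lem}

\begin{proof}
The number $(v-1)(v-2)$ is not divisible by $4$, so neither is $k-1$. This settles odd $k$. If $k$ is even, then $8\mid k(k-2)$, so $v\nmid b$. Some non-trivial translation therefore fixes a block, and Lemma \ref{copy} applies.
\end{proof}

\emph{Case} (1): $G\le A\Gamma L(1,v)$.

By Lemma \ref{even} we may assume that $p$ is odd. Then $-1\in G_0$. Otherwise a Sylow $2$-subgroup of $G_0$ would embed in the Galois group, of order $d$, whereas $p^d-1$ divides $|G_0|$ and has larger $2$-part than $d$.

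Let $B$ be the block through $-1,0,1$, let $H=(G_0)_B$, and let $E=H\cap GL(1,v)$. Then $B=-B$. An element of $G_0$ taking $1$ to a point $u\in B$ maps $\{-1,0,1\}$ into $B$. Hence $H$ is transitive on $B\setminus\{0\}$.

Suppose that $E$ contains some $\zeta\ne\pm1$. Put $u=1+\zeta^{-1}$, and choose $g\in G_0$ with $1^g=u$, say $x^g=ux^\sigma$. The element $\zeta'=\zeta^{\sigma^{-1}}$ lies in $E\subseteq B$. The map $x\mapsto x^g-1$ sends $0,1,\zeta'$ to $-1,\zeta^{-1},\zeta$, so it fixes $B$. Thus $B$ is symmetric about $-1$ as well as about $0$, and is fixed by a non-trivial translation. By Lemma \ref{copy}, $k$ is a power of $p$.

Now suppose that $E=\{\pm1\}$. As $H/E$ is cyclic, $H$ is abelian. Its largest subgroup $H'$ of odd order is cyclic and meets $GL(1,v)$ trivially. By Hilbert's Theorem 90, $H'$ fixes a non-zero vector, so $G_{0,1}$ contains a conjugate of $H'$. Since $G_{0,1}\le H$, the index $k-1=|H:G_{0,1}|$ is a power of $2$.

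\smallskip
\emph{Cases} (2)--(4): $G_0\unrhd SL(n,q)$, $Sp(n,q)$ or $G_2(q)'$.

We show that $k=4$; then $v$ is even by Lemma \ref{basic}(b). That lemma already gives $k=4$ if $v\in\{8,16,64\}$. So we may assume that $G_0$ contains $L=SL(n,q)$, $Sp(n,q)$ or $G_2(q)$, with $q\ge4$ in the last case, and that $n\ge5$ if $q=2$. We use two standard facts (for $G_2(q)$ see \cite{Asch}).
\begin{enumerate}
\item[(i)] For $u\ne0$, the orbits of $L_u$ outside $\langle u\rangle$ have length at least $\sqrt v$. The only exception is one orbit of $G_2(q)_u$, which has length $q^3-q$ and is a union of cosets of $\langle u\rangle$.
\item[(ii)] Let $U$ be a $2$-dimensional subspace, non-degenerate in Cases (3) and (4). Then $L_U$ induces at least $SL(2,q)$ on $U$. The orbits outside $U$ of the pointwise stabilizer of $U$ have length at least $q^2-1$, and at least $2^{n-2}-1$ if $q=2$.
\end{enumerate}
If $q=2$, then (ii) and Lemma \ref{basic}(b) show that a block through three points of $U$ lies in $U$. So $k=4$.

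Let $q\ge3$. We claim that a block through three points of a line $\langle u\rangle$ lies in that line. If not, it contains the exceptional orbit in (i), so it is fixed by the translation by $u$. By Lemma \ref{copy}, $k$ is a power of $2$, and $q^3-q<k<q^3+2$ forces $k=q^3$. But $q^3-2\nmid q^6-2$. This proves the claim, and so $k\le q$.

Let $B$ be the block through three non-collinear points of $U$. No three points of $B$ are collinear, and $B\subseteq U$ by (ii). Let $H$ be the stabilizer of $B$ in the group $ASL(2,q)$ induced on $U$. Every triangle is rotated by an element of $ASL(2,q)$ of order $3$. So $H$ is $2$-transitive on $B$ by Lemma \ref{rot}. Let $x,y\in B$ be distinct.

Suppose that $H_{x,y}=1$. If $g\in H$ moves a point $w\in B$, then either $g$ swaps $w$ and $w^g$, or it agrees on these two points with a rotation. So every non-identity element of $H$ has order $2$ or $3$. The Frobenius complement $H_x$, of order $k-1\ge3$, must then have order $3$, and $k=4$.

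Suppose that $H_{x,y}\ne1$. This group consists of transvections with axis $xy$, and its orbits on $B\setminus\{x,y\}$ are regular and collinear. So it has order $2$, and $q$ and $k$ are even. By Lemma \ref{even}, $k$ is a power of $2$, so every element of order $3$ in $H$ fixes a point of $B$. The group $H_x\le SL(2,q)$ has twice odd order $2(k-1)$ and is therefore dihedral. Hence $H$ has at most $2k$ elements of order $3$, each rotating at most $(k-1)/3$ triples of $B$. This gives $2\binom k3\le2k(k-1)/3$, and again $k=4$.

\smallskip
\emph{Case} (5): the exceptional degrees.

For $v=16$ we have $k=4$. For $v=25,49,81,361,729,841$ the number $v-2$ is prime, which is impossible. For the other three degrees, $k-2\mid v-2$ and Fisher's inequality leave $(v,k)=(121,9)$, $(529,19)$, $(3481,9)$ and $(3481,51)$. Each violates one of the other divisibility conditions in Lemma \ref{basic}(b).

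\subsection{Semisimple case}\mbox{}

\emph{Case} (1): $N=A_v$. The stabilizer of a triple is transitive on the other points, so this case does not occur.

\smallskip
\emph{Case} (2): $N=PSL(n,q)$.

Let $n=2$. Every triple is rotated by an element of $N$, so $N_B$ is $2$-transitive on each block $B$. If $N$ is block-transitive, it is therefore flag-transitive, and \cite{Hub05} applies. Otherwise $N$ is not transitive on triples, so $q\equiv1\pmod4$. Then $N$ has two orbits on triples, and every triple stabilizer induces $S_3$. No block contains triples from both orbits, so $N_B$ is $3$-transitive on $B$. By Lemma \ref{subline} all blocks are sublines, and $\D$ is a spherical geometry.

Let $n\ge3$. We begin as in \cite{Hub01}. The pointwise stabilizer of a line is transitive on the points off it. So by Lemma \ref{basic}, a block through three collinear points lies in their line. Hence $4\le k\le q+1$, and the block $B$ through a triangle $x,y,z$ has no three collinear points. Let $w$ be a fourth point of $B$. It lies in the plane $xyz$, since otherwise an elation with centre $x$ fixing this plane pointwise would give collinear points $x,w,w^g$ in $B$. Take coordinates in the plane with base triangle $x,y,z$ and $w=(1,1,1)$. The maps $\diag(1,1,a^3)$ are induced by $N$ and move $w$ along the line $zw$. So $a^3=1$ for all $a\ne0$, and $q=4$. Now $\diag(1,a,a^2)$ with $a\ne 0,1$ gives $k\ge6>q+1$, a contradiction.

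\smallskip
\emph{Case} (3): $N=PSU(3,q)$.

We show that this case does not occur. Let $p$ be the characteristic, $d=\gcd(3,q+1)$ and $\bar a=a^q$. The set $X$ consists of the isotropic points of the form $(x,y)=x_1\bar y_3+x_2\bar y_2+x_3\bar y_1$. We recall some standard facts \cite{ONan}.

For a secant line $\ell$, the group $N_\ell$ induces $PGL(2,q)$ on $X\cap\ell$ and is transitive on $X\setminus\ell$. The kernel on $\ell$ is a group of $(q+1)/d$ homologies, semiregular on $X\setminus\ell$. Two-point stabilizers are cyclic of order $(q^2-1)/d$, and only the identity fixes three non-collinear points of $X$. So $N$ has $dq$ orbits on ordered non-collinear triples, all regular. The stabilizer of $\langle e_1\rangle$ has a normal Sylow $p$-subgroup $Q$, consisting of the matrices
\[u(a,b)=\begin{pmatrix}1&-\bar b&a\\0&1&b\\0&0&1\end{pmatrix},\qquad a+\bar a+b\bar b=0.\]
Here $u(a,b)$ maps $e_3$ to $(a,b,1)$, and its inverse is $u(\bar a,-b)$. The elations in $Q$ are the elements with $b=0$. The commutator of $u(a,b)$ and $u(a',b')$ is such an element, and is trivial exactly when $b\bar b'\in GF(q)$.

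Let $\Gamma=GF(q^2)^*/GF(q)^*$, a cyclic group of order $q+1$. For distinct $x,y,z\in X$ put $\delta=(x,y)(y,z)(z,x)\in\Gamma$. This is invariant under $N$, and a transposition of the points inverts it. The collinear triples correspond to one value of $\delta$, whose square is $1$. For fixed $x,y$, each other value is taken by $q^2-1$ points $z$. Call a non-collinear triple \emph{real} if $\delta^2=1$, and \emph{generic} otherwise. Generic triples exist.

If a triple is non-collinear and $\delta$ is a cube in $\Gamma$, we can scale its vectors so that $(x,y)=(y,z)=(z,x)$. The cyclic permutation of this basis then lies in $SU(3,q)$, so the triple is rotated by an element of $N$. In particular, this holds for all real triples. An \emph{arc} will mean a block with no three collinear points.

\smallskip
\emph{Step 1. We have $k=q_0+1$, where $q$ is a power of $q_0$. If $q\ne8$, every non-collinear triple lies in an arc. If $q=8$, there is at least one arc.}

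Let a block $B$ meet a secant $\ell$ in $f\ge3$ points. As $N$ is transitive on ordered collinear triples, $f$ does not depend on $B$ and $\ell$, and by Lemma \ref{subline} either $f=3$ or $f=q_0+1$ for a subfield $GF(q_0)$. If $B\subseteq\ell$ we are done, so suppose not. Then $f\ne q+1$, since otherwise $N_\ell$ fixes $B$ and $B=X$.

If $q=5$, Lemma \ref{basic}(b) gives $k=6$. The homology of order $2$ shows that $f$ is even, so $f=6$, a contradiction. Otherwise $(q+1)/d\ge3$. An orbit of the homologies on $B\setminus\ell$ is collinear, so $f\ge(q+1)/d$. Thus $d=3$, and $q$ is an odd power of $p$. Either $f=3$ or $q\ge q_0^3$, and $q+1\le3f$ forces $q=8$. Here Lemma \ref{basic}(b) gives $k=9$. The blocks that are not arcs form a single $N$-orbit, and $73$ divides the number of blocks but not $|N|$. So there is an arc.

\smallskip
From now on $B$ is an arc and $H=N_B$. A non-identity element of $H$ fixes at most two points of $B$. Since $k\equiv1\pmod p$, an elation in $H$ would have its centre in $B$ and would produce three collinear points. So $H$ contains no elation.

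Let $x=\langle e_1\rangle\in B$ and write $H_x=P\rtimes C$, with $P\le Q$ and $C$ cyclic of order prime to $p$. The elements $u(a,b)$ of $P$ commute and have distinct entries $b$, all lying in one set $b_0GF(q)$. Also $P=1$ if $p=2$. If $C\ne1$, a subgroup of prime order fixes exactly one further point $x'\in B$, because $k-1$ is a power of $p$. Then $C$ fixes $x'$ and is semiregular on $B\setminus\{x,x'\}$, so $|C|$ divides $q_0-1$. Taking $x'=\langle e_3\rangle$, we see that $C$ consists of matrices $\diag(\lambda,1,\lambda^{-1})$ with $\lambda\in GF(q)^*$. Hence $|C|$ also divides $|P|-1$.

\smallskip
\emph{Step 2. If $H$ is $2$-transitive on $B$, then $B$ contains no generic triple.}

In this case $P$ is regular on $B\setminus\{x\}$. Take $y=\langle e_3\rangle\in B$. The other points of $B$ are the points $(a,b,1)$ with $1\ne u(a,b)\in P$. An element of $H$ swapping $x$ and $y$ is antidiagonal. It sends $(a,b,1)$ to a point $(a',\mu b/a,1)$, where $\mu$ is constant. Both $b$ and $\mu b/a$ lie in $b_0GF(q)^*$, so the class of $a$ in $\Gamma$ is constant. Since $(\bar a,-b,1)$ also lies in $B$, we get $a=\bar a=a^{-1}$ in $\Gamma$. The triple consisting of $x$, $y$ and $(a,b,1)$ has $\delta=\bar a$, so it is real.

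\smallskip
If $d=1$, every $\delta$ is a cube. By Lemma \ref{rot}, $H$ is then $2$-transitive for every arc, and Steps 1 and 2 give a contradiction. So $d=3$, and $q_0\equiv2\pmod3$ is an odd power of $p$.

Suppose that $q=8$. The $504$ ordered triples of $B$ fall into at most $24$ orbits of $H$, so $|H|\ge21$. Thus $H_x\ne1$, and $|H_x|=7$, for all $x\in B$. Every $H$-orbit has length $|H|/7\ge3$, while an element of order $7$ has a $7$-cycle on $B$. So $H$ is transitive of order $63$. Its Sylow $7$-subgroup is normal and has fixed points, which is absurd. Hence $q\ne8$.

Let $I$ be the number of elements of order $3$ in $H$. They fix no point of $B$, since $3\nmid|H_x|$. So $B$ contains exactly $Ik/6$ triples rotated by elements of $N$, which is a proportion $I/(q_0(q_0-1))$ of its triples. Counting cubes in $\Gamma$ shows that the proportion of rotated triples among all generic triples is at least
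\[c=\frac{q-5}{3(q-1)}.\]
Real triples are rotated, so we may choose $B$ to contain a generic triple and to satisfy
\begin{equation}\label{lower}
I\ge c\,q_0(q_0-1).
\end{equation}

\emph{Step 3. We have $I\le2q_0$.}

An element of order $3$ in $H$ rotates a triangle, so it has trace $0$. Fix distinct $x,y\in B$, and let $g=(g_{ij})\in H$ map $x$ to $y$.

Suppose that $x$ can be chosen with $P=1$. The trace of $g\diag(\lambda,1,\lambda^{-1})$ is $g_{11}\lambda+g_{22}+g_{33}\lambda^{-1}$. It vanishes for at most two values of $\lambda$ unless $g_{11}=g_{33}=0$. In the latter case every element of $gC$ swaps $\langle e_1\rangle$ and $\langle e_3\rangle$ and has even order. So at most two elements of order $3$ map $x$ to $y$, and $I\le2q_0$.

Otherwise each point of $B$ is the only fixed point of some $p$-subgroup of $H$, so $H$ is transitive. By Step 2 we have $1<|P|<q_0$. Therefore $q_0\ge p^3\ge125$, and $|C|\le\gcd(|P|-1,q_0-1)\le q_0^{1/3}-1$. The trace of $g\,u(a,b)$ is
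\[\operatorname{tr}g+g_{31}a-g_{21}\bar b+g_{32}b,\]
and $g_{31}\ne0$ because $y\ne x$. Set this equal to $0$, solve for $a$, and substitute in $a+\bar a+b\bar b=0$ with $b=b_0s$, $s\in GF(q)$. The result is a quadratic equation in $s$ with non-zero leading coefficient. So $gP$ contains at most two elements of order $3$, and $I\le2|C|q_0$. Now \eqref{lower} gives $c\le2/31$, which is false for $q\ge125$.

\smallskip
\emph{Step 4. The final contradiction.}

The number of subgroups of order $3$ in a finite group is $0$ or is $1$ modulo $3$. So $I=0$ or $I\equiv2\pmod6$. Compare Step 3 with \eqref{lower}. If $q_0\ge17$, we get $1/4\le c\le1/8$. If $q_0=11$, we get $22\le I\le20$. If $q_0=8$, then $q\ge512$ and $0.33<c\le2/7$. Hence $q_0=5$, $k=6$ and $I\in\{0,2,8\}$, and $B$ contains exactly $I$ rotated triples.

An involution of $H$ that fixes a point of $B$ fixes two, and it induces a transposition on four triples of $B$. These are real, and hence rotated. A group generated by its four subgroups of order $3$ is $A_4$ or $SL(2,3)$, and the latter does not embed in $S_6$. So if $I=8$, then $H$ contains a transitive $A_4$, whose involutions give twelve rotated triples. This is impossible. Thus $I\le2$, no involution of $H$ fixes a point of $B$, and \eqref{lower} forces $q=5$.

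Now $B$ contains at least $108$ ordered generic triples, and $N$ has $12$ orbits on such triples. So $|H|\ge9$. On the other hand, each $H_x$ has order $1$ or $5$. If some $H_x$ has order $5$, then $H$ fixes $x$ by Step 2, and $|H|=5$. Otherwise $H$ is semiregular on $B$ and $|H|\le6$. This completes Case (3).

\smallskip
\emph{Case} (4): $N=Sz(q)$, $q=2^m$.

Let $Q$ be a Sylow $2$-subgroup. It fixes a point $\infty$ and is regular on the others. Let $B$ be the block through $\infty$ and a $2$-cycle of a central involution of $Q$. By Lemma \ref{copy}, $Q_B$ is regular on $B\setminus\{\infty\}$. So $k=2^j+1$, where $2\le j\le m$ by Lemma \ref{basic}(b). Write $|N_B|=2^js$; then $s$ is odd.

As $k$ is odd, a block fixed by an involution contains the fixed point and a $2$-cycle of that involution. The triples of this form make up a single $N$-orbit. So every orbit on blocks other than that of $B$ has length divisible by $q^2$, and $b\equiv|N:N_B|\pmod{q^2}$. Dividing by $q^2/2^j$ gives
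\[\frac{q^4-1}{2^{2j}-1}\equiv\frac{(q^2+1)(q-1)}{s}\pmod{2^j},\]
whence $s\equiv-1\pmod{2^j}$. Let $s_0$ be the order of the stabilizer in $N_B$ of $\infty$ and a second point of $B$. Then $s=s_0$ or $s=(2^j+1)s_0$. Moreover $s_0$ divides $q-1$, and it divides $2^j-1$ because only the identity fixes three points. So $s_0=2^j-1$, and $j\mid m$.

Conversely, let $j>1$ divide $m$. The group $N$ is transitive on the circles of the Suzuki--Tits inversive plane, a $3$-$(q^2+1,q+1,1)$ design. The stabilizer of a circle acts on it as $AGL(1,q)$ acts on the projective line. Place the spherical geometry with block size $2^j+1$ on one circle and take all images under $N$. This gives an $N$-invariant $3$-$(q^2+1,2^j+1,1)$ design.

\smallskip
\emph{Case} (5): $G\unrhd{}^2G_2(q)$.

A Sylow $3$-subgroup of ${}^2G_2(q)$ fixes one point and is regular on the others. Apply Lemma \ref{copy} to the block through a $3$-cycle of a central element of order $3$. This shows that $k$ or $k-1$ is a power of $3$. If $q=3$, then $k=4$ by Lemma \ref{basic}(b). So it remains to exclude $k=4$.

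The subgroup $R={}^2G_2(3)\cong P\Gamma L(2,8)$ has a $2$-transitive orbit $Y$ of length $28$, with point stabilizers of order $54$. Each of its $63$ involutions fixes four points of $Y$. It has $28$ subgroups of order $3$ inside $PSL(2,8)$ and $84$ outside, and the latter are not inverted by any element. Each of these subgroups fixes exactly one point of $X$, which lies in $Y$. The stabilizer in $R$ of a triple of $Y$ has order dividing $6$.

Of the $3276$ triples of $Y$, exactly $63\cdot4=252$ are fixed pointwise by an involution. There are $63\cdot4\cdot12=3024$ pairs consisting of an involution and a triple on which it induces a transposition. Such a triple is counted once, unless its stabilizer is $S_3$, when it is counted three times. The latter happens for at most $28\cdot9=252$ triples. So at least $252+3024-504=2772$ triples have a stabilizer of even order. The $84$ outer subgroups have $756$ distinct $3$-cycles, and at least $504$ of these have a stabilizer of order $3$. Since $2772+504=3276$, every triple of $Y$ has a non-trivial stabilizer in $R$.

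Choose a triple $T\subset Y$ whose stabilizer $\langle g\rangle$ has order $3$. If $k=4$, the block through $T$ is $B=T\cup\{\infty\}$, where $\infty$ is the fixed point of $g$. The other triples of $B$ have non-trivial stabilizers, so $R_B\ne\langle g\rangle$, and therefore $R_B\cong A_4$. The four-group in $R_B$ lies in a unique Sylow $2$-subgroup of $R$, which is elementary abelian of order $8$. So $g$ normalizes this subgroup and centralizes an involution $t$ in it. Then $t$ centralizes $R_B$ and fixes $\infty$, so it fixes $B$ pointwise. This contradicts the choice of $T$.

\smallskip
\emph{Case} (6): $N=Sp(2d,2)$.

Identify $X$ with the singular vectors, including $0$, of a non-degenerate quadratic form in dimension $2d$ over $GF(2)$. The stabilizer of $0$ is then the orthogonal group. Take non-perpendicular $u,w\in X$. The stabilizer of $0,u,w$ is the orthogonal group of $\langle u,w\rangle^\perp$. By Witt's theorem, its orbits on the other points of $X$ have length at least $(2^{d-1}+1)(2^{d-2}-1)\ge\sqrt v-1$. This contradicts Lemma \ref{basic}.

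\smallskip
\emph{Case} (7): the remaining degrees.

Lemma \ref{basic}(b) excludes $v=11,12,15,23,24,276$. The group $M_{22}$ is $3$-transitive, hence flag-transitive, and \cite{Hub05} applies.

For $N=HS$ the same lemma gives $k\in\{4,8\}$. A two-point stabilizer $A$ is isomorphic to $\Aut(A_6)$ and has orbits of lengths $12$, $72$ and $90$ on the other points \cite{Atlas,Zha}. The blocks through the two points partition these $174$ points into parts of size $k-2\le6$. If an $A$-orbit of $n$ parts covers several of the point orbits, then $n$ divides each of their lengths, and the lengths add up to at most $6n$. This is impossible. So $A$ has subgroups of indices $12/(k-2)$ and $90/(k-2)$, and in particular one of index $6$ or $15$. Such a subgroup would supplement $A_6$ and meet it in $A_5$ or $S_4$. But $A$ interchanges the two classes of each of these subgroups of $A_6$. This contradiction completes the proof of Theorem \ref{class}.

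\section{Proof of Theorem \ref{spec}}

The condition on $k$ is necessary by Theorem \ref{class}. If $k-1$ is a prime power, the spherical geometries are examples. It remains to prove the last assertion of the theorem.

Fix $k\ge4$ and put $K=\binom k3$. Constants implied by the $O$-notation depend only on $k$. Let $F=GF(q)$, where $q$ is large and
\[\gcd(k-2,q-1)=1,\]
and let $A=AGL(1,q)$. The \emph{shape} $[abc]$ of a triple $\{a,b,c\}\subset F$ is its $A$-orbit. It corresponds to the set of ratios $(c-a)/(b-a)$ obtained from the six orderings of the triple. A shape is \emph{regular} if $A$ acts regularly on it, that is, if it has six distinct ratios. The ratios of non-regular shapes are among $-1$, $2$, $1/2$ and the roots of $x^2-x+1$.

Let $\Sigma$ be the set of shapes, and identify subsets of $\Sigma$ with their indicator vectors in $\mathbb Z^\Sigma$. For a $k$-set $B\subset F$, let $[B]\in\mathbb Z^\Sigma$ be the sum of the shapes of its $K$ triples. A vector is \emph{decomposable} if it is a sum of vectors $[B]$. A \emph{tile} is a set of $K$ regular shapes of the form $[B]$. If a set $S$ of regular shapes equals $\sum[B_i]$, then the images of the $B_i$ under $A$ cover each triple with shape in $S$ exactly once, and cover no other triple.

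\begin{prop}\label{tiling}
There is $\varepsilon=\varepsilon(k)>0$ such that, for all large $q$ as above, every set $S$ of regular shapes with $|\Sigma\setminus S|\le\varepsilon q$ and $K\mid|S|$ is decomposable.
\end{prop}

\subsection{Four lemmas}

\begin{lem}\label{random}
Fix $O(1)$ points of $F$, and choose $O(1)$ further points uniformly and independently at random. Call a triple of these points \emph{new} if it contains a random point. Let $Z\subseteq\Sigma$. With probability $1-O((|Z|+1)/q)$, all the points are distinct and the new triples have pairwise distinct shapes, none of which is in $Z$.
\end{lem}

\begin{proof}
For given $a,b$, a given shape equals $[abw]$ for at most six values of $w$. This deals with $Z$, and with two triples one of which has a random point outside the other. It remains to compare $[abw]$ and $[a'b'w]$, where $w$ is random and $\{a,b\}\ne\{a',b'\}$. As functions of $w$, their ratios are M\"obius transformations sending $\{a,b,\infty\}$ and $\{a',b',\infty\}$, respectively, to $\{0,1,\infty\}$. These transformations are distinct, so the shapes agree for only $O(1)$ values of $w$.
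\end{proof}

Write $u\equiv u'$ if $u-u'$ is a sum of $O(1)$ vectors $\pm[B]$.

\begin{lem}\label{lattice}
Any two shapes $\sigma,\tau$ satisfy $\sigma\equiv\tau$.
\end{lem}

\begin{proof}
Each deduction below combines a number of congruences that is bounded in terms of $k$. For five distinct points put
\[D_c(a,a';b,b')=[abc]-[a'bc]-[ab'c]+[a'b'c].\]
Take a further point $c'$ and a $(k-3)$-set $Y$ avoiding all six points. Form the alternating sum of the eight vectors $[Y\cup\{x,y,z\}]$ with $x\in\{a,a'\}$, $y\in\{b,b'\}$ and $z\in\{c,c'\}$. It equals $D_c-D_{c'}$. So up to $\equiv$ the vector $D=D_c$ does not depend on $c$, and it is clearly $A$-invariant. Similarly, for a $(k-2)$-set $Y$, the alternating sum of the four vectors $[Y\cup\{x,y\}]$ equals $\sum_{c\in Y}D_c$. Hence
\begin{equation}\label{torsion}
(k-2)D\equiv0.
\end{equation}

Multiplication by $(ab)^{-1}$ maps $\{0,a,b\}$ to $\{0,b^{-1},a^{-1}\}$. Taking $c=0$, we see that $D$ is unchanged when four non-zero points are replaced by their inverses. So $D$ is invariant under every M\"obius transformation that keeps the four points finite. Up to $\equiv$, it therefore depends only on the cross ratio
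\[\lambda=\varphi(a)/\varphi(a'),\qquad\text{where }\varphi(x)=(x-b)/(x-b').\]
Denote it by $D(\lambda)$, and put $D(1)=0$. The identity
\[D_c(a,a';b,b')+D_c(a',a'';b,b')=D_c(a,a'';b,b')\]
gives $D(\lambda)+D(\mu)\equiv D(\lambda\mu)$ for all $\lambda,\mu\in F^*$. Every $\lambda\in F^*$ is a $(k-2)$th power, so \eqref{torsion} yields $D\equiv0$.

The congruence $D_b(a,a';c,c')\equiv0$ says that $[abc]-[abc']$ does not depend on $a$, up to $\equiv$. By symmetry it does not depend on $b$ either. Call it $h(c,c')$. As $A$ is $2$-transitive, all the $h(c,c')$ are congruent to a single vector $h$. The relation $h(c,c')+h(c',c'')\equiv h(c,c'')$ now gives $h\equiv0$. Any two shapes can be written as $[abc]$ and $[abc']$, so the lemma follows.
\end{proof}

\begin{lem}\label{absorb}
There is $\varepsilon_1>0$ with the following property. For every set $J$ of $K$ regular shapes and every $Z\subseteq\Sigma$ with $|Z|\le\varepsilon_1q$, there is a set $S_J$ of $O(1)$ regular shapes, disjoint from $J\cup Z$, such that both $S_J$ and $S_J\cup J$ are decomposable.
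\end{lem}

\begin{proof}
We first describe an exchange. Let $r$ be the least prime with $r\ge k$, and let $\Lambda$ be a $k$-subset of $GF(r)$ containing $0,1,2$. In $\Lambda\times GF(r)$, let $\mathcal U$ consist of the graphs of the polynomials $f$ of degree at most $2$, and let $\mathcal U'$ consist of the graphs of the polynomials $x(x-1)(x-2)+f$. Each family covers every triple with distinct first coordinates exactly once. The members $U\in\mathcal U$ and $U'\in\mathcal U'$ with $f=0$ share exactly three points.

Let $M,M'$ be $k$-subsets of $F$ that intersect in a triple of shape $\tau$. Embed $\Lambda\times GF(r)$ in $F$ so that $U$ and $U'$ go to $M$ and $M'$. Let $R$ be the sum of the shapes of the covered triples that lie in neither $M$ nor $M'$. The families $\mathcal U'\setminus\{U'\}$ and $\mathcal U\setminus\{U\}$ show that
\begin{equation}\label{exchange}
R+[M]-\tau\quad\text{and}\quad R+[M']-\tau\quad\text{are decomposable.}
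\end{equation}

By Lemma \ref{lattice}, $J\equiv[B]\equiv0$ for any $k$-set $B$. So there is a sum $W$ of $O(1)$ shapes such that $W$ and $W+J$ are decomposable. We remove the summands of $W$ one at a time. Suppose that $S+W$ and $S+W+J$ are decomposable, where $S$ is a set of $O(1)$ regular shapes disjoint from $J\cup Z$. Initially $S$ is empty.

Let $\tau$ be a summand of $W$. The two decompositions involve $k$-sets $M_0$ and $M_3$, respectively, each containing a triple of shape $\tau$. After moving $M_3$ by an element of $A$, we may assume that these are the same triple $T$. Form $k$-sets $M_1$ and $M_2$ by adding random points to $T$. For $i=1,2,3$, carry out the exchange for $M_{i-1}$ and $M_i$, choosing all further points at random, and let $R_i$ be the resulting vector. Put
\[R^*=R_1+([M_1]-\tau)+R_2+([M_2]-\tau)+R_3.\]
Grouping the terms in two ways and using \eqref{exchange}, we find that $R^*+[M_0]-\tau$ and $R^*+[M_3]-\tau$ are decomposable. Substitute these for $[M_0]$ and $[M_3]$. Then $(S+R^*)+(W-\tau)$ and $(S+R^*)+(W-\tau)+J$ are decomposable.

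The triples counted in $R^*$ are distinct, and each contains a random point. If $\varepsilon_1$ is small, Lemma \ref{random} lets us choose the points so that $R^*$ is a set of regular shapes disjoint from $S\cup J\cup Z$. After $O(1)$ steps we reach $W=0$, and we take $S_J=S$.
\end{proof}

We need Kahn's form of the Frankl--R\"odl--Pippenger theorem \cite{Kahn}. It states that for every $K$ and $\eta>0$ there is $\gamma>0$ with the following property. Suppose that the edges of a $K$-uniform hypergraph have non-negative weights, with total at most $1$ at each vertex and at most $\gamma$ at each pair of vertices. Then there is a matching whose size is at least $1-\eta$ times the total weight.

\begin{lem}\label{almost}
There is $\varepsilon_2>0$ with the following property. Let $\eta>0$, and let $q$ be large in terms of $k$ and $\eta$. If $S'$ is a set of regular shapes with $|\Sigma\setminus S'|\le\varepsilon_2q$, then $S'$ contains disjoint tiles covering all but at most $\eta q$ of its elements.
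\end{lem}

\begin{proof}
Call a subset of $F$ \emph{good} if all its triples have shapes in $S'$, and put $n=\binom{q-3}{k-3}$. By Lemma \ref{random}, a good triple $T$ lies in $(1-e_T)n$ good $k$-sets, where $0\le e_T=O(\varepsilon_2)$. Likewise, the family $\mathcal Y_T$ of good $(k+3)$-sets containing $T$ has at least $\frac12\binom{q-3}{k}$ members.

The inclusion matrix of triples against $k$-subsets of a $(k+3)$-set is invertible over $\mathbb Q$ \cite{Got}. So for $Y\in\mathcal Y_T$ there are weights $\gamma_{Y,T}(B)=O(1)$ on the $k$-subsets $B$ of $Y$, whose total is $1$ at $T$ and $0$ at every other triple. Give each good $k$-set $B$ the weight
\[w(B)=\frac1n+\sum_{T\text{ good}}\frac{e_T}{|\mathcal Y_T|}\sum_{\substack{Y\in\mathcal Y_T\\Y\supset B}}\gamma_{Y,T}(B).\]
The total weight at each good triple is then exactly $1$. The double sum has $O(q^3)$ terms, each of size $O(\varepsilon_2q^{-k})$. So $0\le w(B)\le2/n$ if $\varepsilon_2$ is small.

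Give each tile $E\subseteq S'$ the weight $\sum_{[B]=E}w(B)/|A|$. Since the shapes in $S'$ are regular, the total at each shape is at most $1$. By Lemma \ref{random}, only $O(q^{k-1})$ of the $k$-sets have a repeated shape, so the total weight of all tiles is $|S'|/K-O(1)$. Two given shapes occur together in $O(q^{k-2})$ of the $k$-sets, so the weight at each pair is $O(1/q)$. Kahn's theorem now gives the result.
\end{proof}

\subsection{Proof of Proposition \ref{tiling}}

We choose $\varepsilon$ and $\delta$ small in terms of $k$, then $\eta$ small in terms of $\delta$, and then $q$ large.

First we set aside a reservoir. For each $\tau\in S$ fix a triple $T_\tau$ of that shape. By Lemma \ref{random}, at least $n/2$ of the $n=\binom{q-3}{k-3}$ sets $B\supset T_\tau$ of size $k$ give a tile $[B]\subseteq S$. Any other shape occurs in $O(q^{k-4})$ of them. Form $\Omega\subseteq S$ by including each shape independently with probability $\delta$. By the bounded differences inequality \cite{McD}, with probability $1-e^{-\beta q}$ for some $\beta=\beta(k,\delta)>0$, at least $\delta^{K-1}n/4$ of these $B$ satisfy $[B]\subseteq\Omega\cup\{\tau\}$. So we can fix $\Omega=\{\omega_1,\dots,\omega_m\}$, with $m\le\delta q$, such that this holds for every $\tau\in S$.

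Next choose disjoint $(K-1)$-subsets $C_1,\dots,C_{m-1}$ of $S\setminus\Omega$, and put $C_0=C_m=\emptyset$. For each $i$ and each $K$-subset $J$ of $C_{i-1}\cup\{\omega_i\}\cup C_i$, choose a set $S_{i,J}\subseteq S$ as in Lemma \ref{absorb}. In total only $O(\delta q)$ shapes are involved. So we can make these sets disjoint from one another, from $\Omega$, and from all the $C_i$.

Let $S'$ be the set of shapes in $S$ not used so far. By Lemma \ref{almost}, disjoint tiles cover all but $\eta q$ shapes of $S'$. Cover each remaining shape $\tau\in S'$ in turn by a tile inside $\Omega\cup\{\tau\}$, disjoint from the earlier ones. This is possible because the shapes of $\Omega$ already used exclude only $O(\eta q^{k-3})<\delta^{K-1}n/4$ of the available $k$-sets.

What is left consists of the sets $S_{i,J}$, the sets $C_i$, and a subset $\Omega'$ of $\Omega$. Since $K$ divides $|S|$ and each $|S_{i,J}|$, it divides $|\Omega'|+\sum|C_i|$. Partition $\Omega'\cup\bigcup C_i$ into sets $J_1,\dots,J_m$ as follows. Put into $J_i$ the elements of $C_{i-1}$ not in $J_{i-1}$, together with $\omega_i$ if $\omega_i\in\Omega'$. This gives at most $K$ elements. If $i<m$ and $J_i$ is non-empty, fill it up to size $K$ from $C_i$. By divisibility, $J_m$ also has size $0$ or $K$. For each non-empty $J_i$, decompose $S_{i,J_i}\cup J_i$. Decompose each of the other sets $S_{i,J}$ by itself. This gives a decomposition of $S$. \qed

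\subsection{The designs}

In each case below there are infinitely many choices of $q$, and $k-2$ divides $q-2$. So $\gcd(k-2,q-1)=1$, and Proposition \ref{tiling} applies when $q$ is large.

\smallskip
\emph{Case} (1): $k\equiv3\pmod4$.

Here $k(k-1)(k-2)$ is twice an odd number, so it divides $q-2$ for infinitely many $q=2^d$. As $3\mid q-2$, the exponent $d$ is odd and all shapes are regular. Their number $(q-2)/6$ is divisible by $K$. Apply the proposition with $S=\Sigma$.

\smallskip
\emph{Case} (2): $k$ is an odd prime power.

Take $q=k^e$ with $e$ odd and $k^{e-1}\equiv1\pmod{(k-1)(k-2)}$. The images of $GF(k)$ under $A$ cover exactly once each triple whose ratios lie in $GF(k)$, and cover no other triple. This accounts for all non-regular shapes, since their ratios lie in $GF(k^2)\cap F=GF(k)$. There are $(q-k)/6$ other shapes, and this number is divisible by $K$. Apply the proposition to them.

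\smallskip
\emph{Case} (3): $k=2^j$.

Take $q=2^d$ with $(k-1)(k-2)\mid q-2$. Again $d$ is odd and all shapes are regular. Put $K'=(k-1)(k-2)/6$, so that $K=kK'$ and $K'$ divides $|\Sigma|$. Choose $0\le s<k$ with $|\Sigma|\equiv sK'\pmod K$.

Regard $F$ as a vector space over $GF(2)$. All triples in the cosets of a $2$-dimensional subspace $U$ have the same shape. Two such subspaces $U,U'$ give the same shape exactly when $U'=\lambda U$ for some $\lambda\in F^*$, and this $\lambda$ is unique because $d$ is odd.

Let $W_1,\dots,W_s$ each be spanned by $j$ independent random elements of $F$. With probability $1-O(1/q)$ each $W_i$ has dimension $j$, and their $sK'$ subspaces of dimension $2$ give distinct shapes. Indeed, a coincidence gives an equation $\ell_1\ell_2'=\ell_2\ell_1'$, where $\ell_1,\ell_2$ and $\ell_1',\ell_2'$ are bases of two different $2$-dimensional spaces of $GF(2)$-linear forms in the random elements. By unique factorization this is a non-trivial quadratic equation, so it holds with probability at most $2/q$.

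Fix such $W_i$. The cosets of the subspaces $\lambda W_i$, for $\lambda\in F^*$, cover exactly once each triple that has one of these $sK'$ shapes, and cover no other triple. The number of remaining shapes is divisible by $K$, and the proposition applies to them.

\smallskip
In each case we obtain a $3$-$(q,k,1)$ design invariant under the $2$-transitive group $AGL(1,q)$. This completes the proof of Theorem \ref{spec}.

\begin{thebibliography}{99}

\bibitem{Asch} M. Aschbacher, \emph{Chevalley groups of type $G_2$ as the group of a trilinear form}, J. Algebra \textbf{109} (1987), 193--259.

\bibitem{Chee} Y. M. Chee, \emph{A $G$-invariant Erd\H{o}s--Hanani theorem with applications to optical orthogonal and constant-weight codes}, arXiv:2610.10973.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of finite groups}, Clarendon Press, Oxford, 1985.

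\bibitem{GL} Y. Gan and W. Liu, \emph{Block-transitive point-primitive automorphism groups of Steiner $3$-designs}, arXiv:2112.00466.

\bibitem{GKLO} S. Glock, D. K\"uhn, A. Lo and D. Osthus, \emph{The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$}, Mem. Amer. Math. Soc. \textbf{284} (2023), no. 1406.

\bibitem{Got} D. H. Gottlieb, \emph{A certain class of incidence matrices}, Proc. Amer. Math. Soc. \textbf{17} (1966), 1233--1237.

\bibitem{GJ} J. E. Graver and W. B. Jurkat, \emph{The module structure of integral designs}, J. Combin. Theory Ser. A \textbf{15} (1973), 75--90.

\bibitem{Her} C. Hering, \emph{Endliche zweifach transitive M\"obiusebenen ungerader Ordnung}, Arch. Math. \textbf{18} (1967), 212--216.

\bibitem{Hub01} M. Huber, \emph{Classification of flag-transitive Steiner quadruple systems}, J. Combin. Theory Ser. A \textbf{94} (2001), 180--190.

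\bibitem{Hub05} M. Huber, \emph{The classification of flag-transitive Steiner $3$-designs}, Adv. Geom. \textbf{5} (2005), 195--221.

\bibitem{Hub10} M. Huber, \emph{Almost simple groups with socle $L_n(q)$ acting on Steiner quadruple systems}, arXiv:0907.1281.

\bibitem{Kahn} J. Kahn, \emph{A linear programming perspective on the Frankl--R\"odl--Pippenger theorem}, Random Structures Algorithms \textbf{8} (1996), 149--157.

\bibitem{Kan} W. M. Kantor, \emph{Homogeneous designs and geometric lattices}, J. Combin. Theory Ser. A \textbf{38} (1985), 66--74.

\bibitem{Kee} P. Keevash, \emph{The existence of designs}, arXiv:1401.3665.

\bibitem{LLY} T. Lan, W. Liu and F.-G. Yin, \emph{Block-transitive $3$-$(v,k,1)$ designs on exceptional groups of Lie type}, arXiv:2305.08052.

\bibitem{Lue64} H. L\"uneburg, \emph{Finite M\"obius-planes admitting a Zassenhaus group as group of automorphisms}, Illinois J. Math. \textbf{8} (1964), 586--592.

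\bibitem{Lue65} H. L\"uneburg, \emph{Fahnenhomogene Quadrupelsysteme}, Math. Z. \textbf{89} (1965), 82--90.

\bibitem{McD} C. McDiarmid, \emph{On the method of bounded differences}, Surveys in combinatorics 1989, Cambridge Univ. Press, 1989, 148--188.

\bibitem{ONan} M. E. O'Nan, \emph{Automorphisms of unitary block designs}, J. Algebra \textbf{20} (1972), 495--511.

\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, \emph{A Dirac-type theorem for $3$-uniform hypergraphs}, Combin. Probab. Comput. \textbf{15} (2006), 229--251.

\bibitem{Zha} Z. Zhang, \emph{Three-point orbits of $2$-transitive groups and their combinatorial applications}, arXiv:2610.15340.

\end{thebibliography}

\end{document}
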